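# Explicit integrable discretizations of the Kowalevski and Goryachev–Chaplygin tops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a discrete-time Kowalevski top. It is an explicit birational map, defined on the whole real phase space for every step size. It preserves the Lie–Poisson bracket of $e(3)$ and is Liouville integrable. The map comes from an explicit discrete Lagrangian on $SO(3)\times SO(2)$ by the discrete Euler–Poincaré reduction of Bobenko and Suris, and it has a Lax representation with spectral parameter. The construction extends to the Kowalevski gyrostat in two fields and to the $so(p,q)$ tops. We also obtain an explicit integrable discretization of the Goryachev–Chaplygin top.

## 1. The problem and the results

A heavy top is a Hamiltonian system on $e(3)^*=\{(M,\gamma)\in\mathbb R^3\times\mathbb R^3\}$. The brackets are $\{M_i,M_j\}=\epsilon_{ijk}M_k$, $\{M_i,\gamma_j\}=\epsilon_{ijk}\gamma_k$ and $\{\gamma_i,\gamma_j\}=0$. The Hamiltonian vector field $X_H=\{H,\cdot\}$ is
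$$\dot M=M\times\nabla_MH+\gamma\times\nabla_\gamma H,\qquad \dot\gamma=\gamma\times\nabla_MH. \tag{1}$$
The functions $|\gamma|^2$ and $M\cdot\gamma$ are Casimirs. Write $v_+=v_1+iv_2$, and absorb the strength of gravity into $|\gamma|$. The Kowalevski top has the Hamiltonian
$$H_0=\tfrac12|M_+|^2+M_3^2+\gamma_1$$
and the additional integral $|\frac12M_+^2-\gamma_+|^2$.

The problem of integrable discretization is to find an explicit algebraic map that approximates this flow, preserves the Poisson bracket, and has a complete set of commuting integrals.

### Previous results

- The Euler top was discretized by Moser and Veselov [MV], and the Lagrange top by Bobenko and Suris [BS1]. Hirota and Kimura [HK] found other integrable discretizations of both.
- Bobenko and Suris [BS2] developed discrete Lagrangian reduction for semidirect products. Suris [Su] applied it to the multidimensional Lagrange top and to a Clebsch flow.
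- For the Kowalevski and Goryachev–Chaplygin tops, Tsiganov [T2] derived Bäcklund transformations of the Hamilton–Jacobi equation from Abel's theorem. They are formulated as relations between points on the separation curves.
- Sogo [So] gave a scheme for the Kowalevski top in the physical variables that exactly conserves two of the four integrals, $|\gamma|^2$ and Kowalevski's integral. His 2023 paper ends by posing the problem of a completely integrable discrete Kowalevski top.

I know of no earlier integrable birational Poisson discretization of the Kowalevski top.

### The map

For real $\varepsilon$, define three maps of $\mathbb R^6$:

- $\mathcal K_\varepsilon$ fixes $\gamma$ and sends $M$ to $M+\varepsilon\,\gamma\times e_1=(M_1,\ M_2+\varepsilon\gamma_3,\ M_3-\varepsilon\gamma_2)$.
- $\mathcal R_\varepsilon$ fixes $M_3,\gamma_3$ and multiplies $M_+$ and $\gamma_+$ by $\dfrac{1-i\varepsilon M_3}{1+i\varepsilon M_3}$.
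- $\mathcal L_\varepsilon$ fixes $M$ and sends $\gamma$ to the solution $\gamma'$ of $\gamma'+\varepsilon M\times\gamma'=\gamma-\varepsilon M\times\gamma$, namely
$$\gamma'=\gamma+\frac{2\varepsilon\,\gamma\times M+2\varepsilon^2M\times(M\times\gamma)}{1+\varepsilon^2|M|^2}.$$

The **discrete Kowalevski top**, with time step $2\varepsilon$, is
$$\Phi_\varepsilon=\mathcal L_\varepsilon\circ\mathcal K_\varepsilon\circ\mathcal R_\varepsilon\circ\mathcal K_\varepsilon. \tag{2}$$
For a vector $v$, put $v^\varepsilon=v+\varepsilon M\times v$. Define
$$H_\varepsilon=\tfrac12|M_+|^2+M_3^2+\gamma_1^\varepsilon,\qquad Z_\varepsilon=\tfrac12M_+^2-\gamma_+^\varepsilon-\tfrac12\varepsilon^2|\gamma|^2. \tag{3}$$

**Theorem 1.** *We have $\Phi_\varepsilon=\mathrm{id}+2\varepsilon X_{H_0}+O(\varepsilon^2)$, and for every real $\varepsilon\ne0$ the following hold.*

(a) *$\Phi_\varepsilon$ is birational, and it is a real-analytic Poisson diffeomorphism of $e(3)^*$. It preserves $|\gamma|^2$ and $M\cdot\gamma$.*

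(b) *$\Phi_\varepsilon$ preserves $H_\varepsilon$ and $|Z_\varepsilon|^2$.*

(c) *These two integrals Poisson commute. They are independent on a dense open subset of every symplectic leaf with $\gamma\neq0$.*

(d) *$\Phi_\varepsilon$ is a symmetry reduction of the discrete Euler–Poincaré equations of the Lagrangian (12) below. It has a $5\times5$ Lax representation with spectral parameter.*

Theorem 2 treats the Goryachev–Chaplygin top. Theorem 3 gives the Lagrangian and the Lax representation in all dimensions. Theorem 4 proves Liouville integrability of a discrete Kowalevski gyrostat in two fields, which has three degrees of freedom.

### What is new and what is borrowed

The maps, their Lagrangian and their discrete Lax equation are new.

The conserved quantities turn out to be known ones. They belong to the integrable deformations of the *continuous* tops found by Sokolov [Sok] and Sokolov–Tsiganov [ST]; formula (3) appears in [KST]. The matrix pencil in §4 is a form of the Sokolov–Tsiganov deformation of the Reyman–Semenov-Tian-Shansky Lax matrix [RS]. Its $r$-matrix theory is in [T1]. We prove directly the involutivity statements we need.

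The Cayley step $\mathcal L_\varepsilon$ and the logarithmic kinetic energy come from [BS1, Su]. Viewing the Kowalevski top as a reduction of two interacting spherical tops is the idea of [RS]. Our additional step is to apply [BS2] to the product of the two rotation groups, with the two tops advanced alternately.

## 2. Proof of Theorem 1(a)–(c)

### Poisson property and continuous limit

Let $\psi(s)=\int_0^s\arctan(\varepsilon t)\,dt$. This function is even and real-analytic. By (1), the maps $\mathcal K_\varepsilon,\mathcal R_\varepsilon,\mathcal L_\varepsilon$ are the time-one flows of
$$\varepsilon\gamma_1,\qquad 2\psi(M_3),\qquad 2\psi(|M|).$$
Indeed, $\mathcal R_\varepsilon$ rotates both vectors about $e_3$ through $-2\arctan\varepsilon M_3$, and $\mathcal L_\varepsilon$ rotates $\gamma$ about $M$ through $-2\arctan\varepsilon|M|$.

So the three maps are Poisson and preserve the Casimirs. Each is rational without real poles, and its inverse is obtained by $\varepsilon\to-\varepsilon$. This proves (a). The Hamiltonians of the four factors in (2) add up to $2\varepsilon H_0+O(\varepsilon^3)$, which gives the continuous limit.

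### Conservation laws

For a family of functions $f_\varepsilon$, put $\tilde f_\varepsilon=f_\varepsilon\circ\mathcal K_{-\varepsilon}$. Then
$$f_{-\varepsilon}\circ\mathcal K_\varepsilon=\tilde f_{-\varepsilon},\qquad \tilde f_\varepsilon\circ\mathcal K_\varepsilon=f_\varepsilon. \tag{4}$$
We show that each of the two rotations reverses the sign of $\varepsilon$ in the integrals.

The map $\mathcal L_\varepsilon$ fixes $M$ and $|\gamma|$, and by definition $\gamma^\varepsilon\circ\mathcal L_\varepsilon=\gamma^{-\varepsilon}$. Hence
$$H_\varepsilon\circ\mathcal L_\varepsilon=H_{-\varepsilon},\qquad Z_\varepsilon\circ\mathcal L_\varepsilon=Z_{-\varepsilon}. \tag{5}$$

Using $(v\times w)_+=i(v_3w_+-v_+w_3)$, rewrite (3) as
$$H_\varepsilon=\tfrac12|M_++i\varepsilon\gamma_3|^2+M_3(M_3-\varepsilon\gamma_2)+\gamma_1-\tfrac12\varepsilon^2\gamma_3^2,$$
$$Z_\varepsilon=\tfrac12(M_++i\varepsilon\gamma_3)^2-(1+i\varepsilon M_3)\gamma_+-\tfrac12\varepsilon^2|\gamma_+|^2.$$
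Composition with $\mathcal K_{-\varepsilon}$ replaces $M_+$ by $M_+-i\varepsilon\gamma_3$ and $M_3$ by $M_3+\varepsilon\gamma_2$. Therefore
$$\begin{aligned}\tilde H_\varepsilon&=\tfrac12|M_+|^2+M_3^2+\operatorname{Re}\big[(1-i\varepsilon M_3)\gamma_+\big]-\tfrac12\varepsilon^2\gamma_3^2,\\ \tilde Z_\varepsilon&=\tfrac12M_+^2-(1+i\varepsilon M_3)\gamma_+-\tfrac12\varepsilon^2\gamma_+^2.\end{aligned}$$

Let $u=(1-i\varepsilon M_3)/(1+i\varepsilon M_3)$. Then $(1+i\varepsilon M_3)u=1-i\varepsilon M_3$ and $(1-i\varepsilon M_3)u=u^2(1+i\varepsilon M_3)$. It follows that
$$\tilde H_{-\varepsilon}\circ\mathcal R_\varepsilon=\tilde H_\varepsilon,\qquad \tilde Z_{-\varepsilon}\circ\mathcal R_\varepsilon=u^2\tilde Z_\varepsilon. \tag{6}$$
Combining (4), (5) and (6) gives
$$H_\varepsilon\circ\Phi_\varepsilon=H_\varepsilon,\qquad Z_\varepsilon\circ\Phi_\varepsilon=(u\circ\mathcal K_\varepsilon)^2\,Z_\varepsilon.$$
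Since $|u|=1$, this proves (b). The second identity is the discrete form of Kowalevski's equation $\dot Z_0=-2iM_3Z_0$.

### Involutivity

Since $\mathcal K_\varepsilon$ is Poisson, it suffices to treat $\tilde H_\varepsilon$ and $|\tilde Z_\varepsilon|^2$. Put $n=M_3+\varepsilon\gamma_2$ and $\sigma=1+i\varepsilon M_3+\varepsilon^2\gamma_+$. By (1), the flow of $\tilde H_\varepsilon$ satisfies
$$\dot M_+=-inM_++i\sigma\gamma_3,\qquad \dot\gamma_+=i\gamma_3M_+-i(n+M_3)\gamma_+,\qquad \dot M_3=\varepsilon M_3\gamma_1-\gamma_2.$$
Consequently
$$\begin{aligned}\frac{d}{dt}\tilde Z_\varepsilon&=M_+\dot M_+-\sigma\dot\gamma_+-i\varepsilon\gamma_+\dot M_3\\&=-inM_+^2+i\gamma_+\big[\sigma(n+M_3)-\varepsilon^2M_3\gamma_1+\varepsilon\gamma_2\big].\end{aligned}$$
The expression in square brackets equals $n(2+2i\varepsilon M_3+\varepsilon^2\gamma_+)$. So the derivative is $-2in\tilde Z_\varepsilon$, and $|\tilde Z_\varepsilon|^2$ is constant along the flow.

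### Independence

On a given leaf, fix $\gamma$ with $\gamma_3\ne0$ and $\gamma_+\ne0$. Use $M_1,M_2$ as coordinates on the plane $M\cdot\gamma=\text{const}$. The restrictions of $H_\varepsilon$ and $|Z_\varepsilon|^2$ to this plane are polynomials with top-degree parts
$$\tfrac12|M_+|^2+(M_1\gamma_1+M_2\gamma_2)^2/\gamma_3^2,\qquad \tfrac14|M_+|^4.$$
The second is rotation invariant and the first is not, so their Jacobian is a nonzero polynomial. It is the top-degree part of the Jacobian of the full restrictions.

Thus the integrals are independent somewhere on the leaf. The leaf is connected and real-analytic, so (c) follows. ∎

Part (d) is proved in §5.

**Remarks.**

1. The function $H_\varepsilon$ is proper on each leaf, so all orbits are bounded, whatever the step size. By the discrete Liouville theorem [V], each regular level is a finite union of tori, on which an iterate of $\Phi_\varepsilon$ acts by translations.
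2. Let $\mathcal L_\varepsilon^{1/2}$ be the time-one flow of $\psi(|M|)$. Then $\Phi_\varepsilon$ is conjugate to $\mathcal L_\varepsilon^{1/2}\mathcal K_\varepsilon\mathcal R_\varepsilon\mathcal K_\varepsilon\mathcal L_\varepsilon^{1/2}$. This integrable map is inverted by $\varepsilon\to-\varepsilon$, so it is accurate to second order.

## 3. The Goryachev–Chaplygin top

This top is integrable on the level $M\cdot\gamma=0$. Its Hamiltonian and cubic integral are the values at $\varepsilon=0$ of the following functions from [ST]:
$$\begin{aligned}E_\varepsilon&=\tfrac12|M_+|^2+2M_3^2+\gamma_1+\varepsilon(M_2\gamma_3-2M_3\gamma_2),\\F_\varepsilon&=(M_3-\varepsilon\gamma_2)|M_+|^2-M_1\gamma_3.\end{aligned}$$

Put $s_\pm=M_3\pm|M|$. Let $\mathcal L'_\varepsilon$ be the time-one flow of $\psi(s_+)+\psi(s_-)$. This Hamiltonian is even in $|M|$, hence real-analytic in $M$.

The map $\mathcal L'_\varepsilon$ rotates $\gamma$ about $M$ through $-\theta_1$, and then both vectors about $e_3$ through $-\theta_2$, where $\theta_2\pm\theta_1=2\arctan\varepsilon s_\pm$. It is algebraic, because
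$$e^{i\theta_1}=\frac{1-\varepsilon^2|M_+|^2+2i\varepsilon|M|}{\delta},\qquad e^{i\theta_2}=\frac{1+\varepsilon^2|M_+|^2+2i\varepsilon M_3}{\delta},$$
with $\delta=\sqrt{(1+\varepsilon^2|M_+|^2)^2+4\varepsilon^2M_3^2}\ge1$.

**Theorem 2.** *The map $\Psi_\varepsilon=\mathcal L'_\varepsilon\circ\mathcal K_\varepsilon\circ\mathcal R_{2\varepsilon}\circ\mathcal K_\varepsilon$ is a real-analytic Poisson diffeomorphism of $e(3)^*$ that preserves the Casimirs, and $\Psi_\varepsilon=\mathrm{id}+2\varepsilon X_{E_0}+O(\varepsilon^2)$. On every leaf with $M\cdot\gamma=0$ and $\gamma\ne0$, the functions $E_\varepsilon$ and $F_\varepsilon$ are commuting integrals of $\Psi_\varepsilon$, independent on a dense open set.*

**Proof.** The four factors are time-one flows of Hamiltonians whose sum is $2\varepsilon E_0+O(\varepsilon^3)$. This gives the first sentence. From now on assume $M\cdot\gamma=0$.

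*The step $\mathcal L'_\varepsilon$.* By continuity we may assume $M\neq0$. Consider the commuting derivations $D_1=\{|M|,\cdot\}$ and $D_2=\{M_3,\cdot\}$, and put $D=|M|D_1+M_3D_2$. From (1),
$$D\gamma_1=2M_3\gamma_2-M_2\gamma_3,\qquad D(M_1\gamma_3)=-|M_+|^2\gamma_2.$$
Hence
$$\begin{aligned}E_\varepsilon&=\tfrac12|M_+|^2+2M_3^2+\operatorname{Re}\,(1-\varepsilon D)\gamma_+,\\ F_\varepsilon&=M_3|M_+|^2-\operatorname{Re}\,(1-\varepsilon D)(M_+\gamma_3).\end{aligned} \tag{7}$$

Let $f$ be $\gamma_+$ or $M_+\gamma_3$. Then $D_2f=-if$. Also $D_1^2f=-f$, because $\gamma\perp M$. So $f=f^{(+)}+f^{(-)}$, where $f^{(\pm)}=\frac12(f\pm iD_1f)$ satisfy $D_1f^{(\pm)}=\mp if^{(\pm)}$. It follows that
$$Df^{(\pm)}=-is_\pm f^{(\pm)},\qquad f^{(\pm)}\circ\mathcal L'_\varepsilon=e^{-i(\theta_2\pm\theta_1)}f^{(\pm)}=\frac{1-i\varepsilon s_\pm}{1+i\varepsilon s_\pm}f^{(\pm)}.$$
Therefore $((1-\varepsilon D)f)\circ\mathcal L'_\varepsilon=(1+\varepsilon D)f$. By (7), $E_\varepsilon\circ\mathcal L'_\varepsilon=E_{-\varepsilon}$ and $F_\varepsilon\circ\mathcal L'_\varepsilon=F_{-\varepsilon}$.

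*The step $\mathcal R_{2\varepsilon}$.* Substitution gives
$$\begin{aligned}\tilde E_\varepsilon&=\tfrac12|M_+|^2+2M_3^2-\tfrac12\varepsilon^2\gamma_3^2+\operatorname{Re}\big[(1-2i\varepsilon M_3)\gamma_+\big],\\ \tilde F_\varepsilon&=M_3(|M_+|^2+\varepsilon^2\gamma_3^2)-\gamma_3\operatorname{Re}\big[(1-2i\varepsilon M_3)M_+\big].\end{aligned}$$
As in (6), $\tilde E_{-\varepsilon}\circ\mathcal R_{2\varepsilon}=\tilde E_\varepsilon$ and $\tilde F_{-\varepsilon}\circ\mathcal R_{2\varepsilon}=\tilde F_\varepsilon$. Together with (4), this shows that both functions are conserved.

*Involutivity.* Put $n=M_3-\varepsilon\gamma_2$. Equations (1) for $E_\varepsilon$, with $M\cdot\gamma=0$, give
$$\dot n=-\gamma_2+2\varepsilon\gamma_1n,\qquad \tfrac d{dt}|M_+|^2=2M_2\gamma_3-2\varepsilon\gamma_1|M_+|^2,$$
$$\tfrac d{dt}(M_1\gamma_3)=2nM_2\gamma_3-\gamma_2|M_+|^2.$$
Thus $F_\varepsilon=n|M_+|^2-M_1\gamma_3$ is constant along the flow.

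*Independence.* Restrict to a plane as in §2. The top-degree parts are $\frac12|M_+|^2+2M_3^2$ and $M_3|M_+|^2$. The functions $|M_+|^2$ and $M_3$ are independent on that plane. The Jacobian with respect to them is $\frac12|M_+|^2-4M_3^2$, which is not identically zero. Conclude as in §2. ∎

## 4. The Lagrangian and the Lax representation

### Setting

Let $SO(p)\times SO(q)$ act on real $p\times q$ matrices by $(g,h)\cdot S=gSh^{-1}$. The infinitesimal action is $(\xi,\eta)\cdot S=\xi S-S\eta$. We use the scalar products $\langle X,Y\rangle=\operatorname{tr}X^TY$ on this space and $\langle\xi,\xi'\rangle=-\frac12\operatorname{tr}\xi\xi'$ on each $so(n)$.

The phase space consists of triples $(l,r,S)$, with $m=(l,r)\in so(p)\oplus so(q)$. It carries the semidirect product bracket
$$\{f,f'\}=\langle m,[k,k']\rangle+\langle\nabla_Sf,k'\cdot S\rangle-\langle\nabla_Sf',k\cdot S\rangle, \tag{8}$$
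where $k=\nabla_mf$ and $k'=\nabla_mf'$. A function with gradient $(\xi,\eta,Y)$ generates the flow
$$\dot l=[l,\xi]+YS^T-SY^T,\quad \dot r=[r,\eta]+Y^TS-S^TY,\quad \dot S=-\xi S+S\eta. \tag{9}$$

Fix a $p\times q$ matrix $A$, and put
$$a(S)=AS^T-SA^T,\qquad b(S)=A^TS-S^TA.$$
Note that $\langle b(S),\eta\rangle=-\langle A,S\eta\rangle$. The interacting tops of [RS] have the Hamiltonian $\frac12|l|^2+\frac12|r|^2+\langle A,S\rangle$ and the equations
$$\dot l=a(S),\qquad \dot r=b(S),\qquad \dot S=-lS+Sr. \tag{10}$$

For skew $x$, let $C(x)=(1+\varepsilon x)^{-1}(1-\varepsilon x)$. This matrix is orthogonal and commutes with $x$. Define
$$\mathcal K(l,r,S)=(l+\varepsilon a(S),\,r+\varepsilon b(S),\,S),$$
$$\mathcal R(l,r,S)=(l,\,r,\,SC(r)^{-1}),\qquad \mathcal L(l,r,S)=(l,\,r,\,C(l)S).$$
The composition $\Phi=\mathcal L\mathcal K\mathcal R\mathcal K:(l,r,S)\mapsto(l',r',S')$ is
$$\begin{gathered}\rho=r+\varepsilon b(S),\qquad S_1=SC(\rho)^{-1},\\ l'=l+\varepsilon a(S)+\varepsilon a(S_1),\qquad r'=\rho+\varepsilon b(S_1),\qquad S'=C(l')S_1.\end{gathered} \tag{11}$$
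It is a birational real-analytic diffeomorphism. It agrees with the time-$2\varepsilon$ flow of (10) up to $O(\varepsilon^2)$.

For $U\in SO(p)$ and $V\in SO(q)$ without eigenvalue $-1$, define the reduced Lagrangian
$$\Lambda(U,V,S)=-\frac1\varepsilon\log\det(1+U)-\frac1\varepsilon\log\det(1+V)-\varepsilon\langle A,\,S+SV\rangle. \tag{12}$$
Finally, define the pencil
$$P_\varepsilon(l,\rho,S)=\begin{pmatrix}l-\mu&\lambda A+\lambda^{-1}(1+\varepsilon\mu)S\\-\lambda A^T-\lambda^{-1}(1-\varepsilon\mu)S^T&\rho-\mu\end{pmatrix}=\Omega(\lambda)-\mu G(\lambda).$$
Here $\Omega$ is skew, and $G$ is symmetric and does not involve $l,\rho,A$. Setting $\rho=r+\varepsilon b(S)$, we regard
$$L(\lambda)=G^{-1}\Omega\qquad\text{and}\qquad\chi(\lambda,\mu)=\det P_\varepsilon$$
as functions on phase space. At $\varepsilon=0$, $L$ is the Lax matrix of [RS], up to a complex rescaling of $\lambda$ and a constant conjugation.

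**Theorem 3.** *Let $p,q,A$ be arbitrary and $\varepsilon\ne0$.*

(a) *The discrete Euler–Poincaré equations of $\Lambda$ are exactly (11), and $\Phi$ preserves the bracket (8).*

(b) *Let $T(X)=\begin{pmatrix}1&\varepsilon X/\lambda\\0&1\end{pmatrix}$ and $N=T(S+S_1)^T\,T(-S_1-S')$. Then*
$$L\circ\Phi=N^{-1}LN,\qquad \chi\circ\Phi=\chi.$$

(c) *The coefficients of $\chi$ in $\lambda,\mu$ Poisson commute. At a generic point, their Hamiltonian vector fields span a space of dimension at least as large as for the continuous system $\varepsilon=0$.*

### Proof of (a)

We use [BS2, Theorem 3.3], which in our setting says the following. Put $W=(U,V)$, and define
$$\langle d'_W\Lambda,k\rangle=\tfrac d{dt}\big|_{t=0}\Lambda(We^{tk},S),\qquad Y\diamond S=(SY^T-YS^T,\ S^TY-Y^TS).$$
For any fixed $S^\circ$, the discrete Euler–Lagrange equations of $\mathbb L(g,g')=\Lambda(g^{-1}g',\,g^{-1}\cdot S^\circ)$, with $g,g'\in SO(p)\times SO(q)$, reduce to
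$$S'=W^{-1}\cdot S,\qquad m'=d'_W\Lambda,\qquad Wm'W^{-1}=m+\nabla_S\Lambda\diamond S. \tag{13}$$
If the Legendre map $(W,S)\mapsto(m',S')$ is invertible, then $(m,S)\mapsto(m',S')$ is Poisson for (8). The theorem is stated with $S$ restricted to a group orbit. These restrictions give Poisson submanifolds that cover our phase space.

We can write uniquely $U=C(x)^{-1}$ and $V=C(y)^{-1}$ with $x,y$ skew. Then $(1+U)^{-1}U=\frac12(1+\varepsilon x)$. So the derivative of the first term of (12) along $Ue^{t\xi}$ is $\langle x,\xi\rangle$, and similarly for $V$. The first two equations of (13) become
$$S'=U^{-1}SV,\qquad l'=x,\qquad r'=y+\varepsilon b(SV).$$
They determine $x$, $SV$, $y$ and $S$ in turn from $(l',r',S')$. Thus the Legendre map is a diffeomorphism.

Next, $\nabla_S\Lambda=-\varepsilon(A+AV^T)$. Since $U$ commutes with $x$ and $V$ with $y$, the third equation of (13) reads
$$x=l+\varepsilon a(S)+\varepsilon a(SV),$$
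$$y+\varepsilon Vb(SV)V^{-1}=r+\varepsilon b(S)+\varepsilon Vb(SV)V^{-1}.$$
Hence $y=\rho$ and $SV=S_1$, and we obtain (11). ∎

### Proof of (b)

Block multiplication gives two identities. With $X=\lambda A+\lambda^{-1}(1+\varepsilon l)S$,
$$T(S)^TP_\varepsilon(l,\rho,S)\,T(S)=\begin{pmatrix}l-\mu&X\\-X^T&\rho-\varepsilon b(S)-\mu+\varepsilon^2\lambda^{-2}S^T(l+\mu)S\end{pmatrix}. \tag{14}$$
With $\tilde X=\lambda A+\lambda^{-1}S(1+\varepsilon\rho)$,
$$T(S)\,P_\varepsilon(l,\rho,S)\,T(S)^T=\begin{pmatrix}l+\varepsilon a(S)-\mu+\varepsilon^2\lambda^{-2}S(\rho+\mu)S^T&\tilde X\\-\tilde X^T&\rho-\mu\end{pmatrix}. \tag{15}$$
Both remain valid under $\varepsilon\to-\varepsilon$, which replaces $T(S)$ by $T(-S)$.

By (11),
$$l+\varepsilon a(S)=l'-\varepsilon a(S_1),\quad S(1+\varepsilon\rho)=S_1(1-\varepsilon\rho),\quad S(\rho+\mu)S^T=S_1(\rho+\mu)S_1^T.$$
So the right side of (15) is the same for $(\varepsilon;l,\rho,S)$ and for $(-\varepsilon;l',\rho,S_1)$. Since $T(X)T(Y)=T(X+Y)$, we get
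$$P_{-\varepsilon}(l',\rho,S_1)=T(S+S_1)\,P_\varepsilon(l,\rho,S)\,T(S+S_1)^T.$$

Put $\rho'=r'+\varepsilon b(S')$. Again by (11),
$$\rho+\varepsilon b(S_1)=\rho'-\varepsilon b(S'),\qquad (1-\varepsilon l')S_1=(1+\varepsilon l')S',$$
and $S_1^T(l'+\mu)S_1=S'^T(l'+\mu)S'$. So (14) gives
$$P_\varepsilon(l',\rho',S')=T(-S_1-S')^T\,P_{-\varepsilon}(l',\rho,S_1)\,T(-S_1-S').$$

Hence $P_\varepsilon(l',\rho',S')=N^TP_\varepsilon(l,\rho,S)N$. The matrix $N$ is independent of $\mu$ and has determinant one. Both claims follow. ∎

### Proof of (c)

*Step 1: exchange the roles of $S$ and $A$.* As a function of $(m,S,A)$, the determinant $\chi$ is invariant under the simultaneous action of $SO(p)\times SO(q)$. For two such invariant functions $f,f'$, infinitesimal invariance of $f$ gives
$$\langle\nabla_Sf,k'\cdot S\rangle+\langle\nabla_Af,k'\cdot A\rangle=-\langle m,[k,k']\rangle,$$
and likewise with $f,f'$ exchanged. Let $\{\,,\}_A$ denote the bracket (8) with $A$ as the dynamical variable and $S$ held fixed. Adding the two brackets gives
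$$\{f,f'\}+\{f,f'\}_A=0.$$
It therefore suffices to work with $\{\,,\}_A$, for which $G$ is constant.

*Step 2: gradients.* Take real $\lambda,\mu$ for which $R=P_\varepsilon^{-1}$ exists, and put $f=\log|\chi(\lambda,\mu)|$. Then $df=\langle\Pi,d\Omega\rangle$ with $\Pi=R^T-R$. We have $\Omega RG=G+\mu GRG=GR\Omega$. This identity and its transpose give
$$\Omega\Pi G=G\Pi\Omega. \tag{16}$$
For a triple $w=(\xi,\eta,Y)$, write
$$\Pi_\lambda(w)=\begin{pmatrix}\xi&Y/\lambda\\-Y^T/\lambda&\eta\end{pmatrix}.$$
If $\Pi=\Pi_\lambda(w)$, then $\nabla_lf=\xi$, $\nabla_rf=\eta$ and $\nabla_Af=Y-\varepsilon S\eta$.

Let $f'$ and $w'$ correspond in the same way to $(\lambda',\mu')$. Substitution into the bracket gives $\{f,f'\}_A=B_0(w,w')$, where
$$B_0(w,w')=\langle l,[\xi,\xi']\rangle+\langle\rho,[\eta,\eta']\rangle+\langle A,\Theta\rangle,$$
$$\Theta=\xi Y'-Y'\eta-\xi'Y+Y\eta'-\varepsilon(\xi S\eta'-\xi'S\eta).$$

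*Step 3: a linear pencil of skew forms.* For arbitrary triples $w,w'$, consider the skew matrix
$$\Pi_\lambda(w)\,G(\lambda)\,\Pi_\lambda(w')-\Pi_\lambda(w')\,G(\lambda)\,\Pi_\lambda(w).$$
Its diagonal blocks are $[\xi,\xi']$ and $[\eta,\eta']$, plus terms proportional to $\lambda^{-2}$. Its upper right block is
$$\lambda^{-1}\Theta-\varepsilon\lambda^{-3}(YS^TY'-Y'S^TY).$$
Take its scalar product with $\Omega(\lambda)$. The $\lambda^{-4}$ term vanishes, because $\operatorname{tr}(S^TYS^TY'-S^TY'S^TY)=0$. The result is therefore $(B_0+\lambda^{-2}B_1)(w,w')$, where $B_1$ is a skew form independent of $\lambda$.

By (16), the triple $w$ of Step 2 lies in the kernel of $B_0+\lambda^{-2}B_1$. Likewise $w'$ lies in the kernel of $B_0+\lambda'^{-2}B_1$. If $\lambda^2\ne\lambda'^2$, this forces $B_0(w,w')=0$. By continuity, $\{\chi(\lambda,\mu),\chi(\lambda',\mu')\}=0$ for all values of the parameters.

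*Step 4: the number of independent flows.* For real $s\neq0$, the substitution
$$(l,r,S,\varepsilon,\lambda,\mu)\mapsto(sl,\,sr,\,s^2S,\,\varepsilon/s,\,s\lambda,\,s\mu)$$
multiplies $P_\varepsilon$ by $s$ and the Poisson tensor by a nonzero constant. So the generic rank of the Hamiltonian vector fields is the same for all $\varepsilon\ne0$. These fields are polynomial in $\varepsilon$, so that rank is at least the generic rank at $\varepsilon=0$. ∎

## 5. Reduction to the Kowalevski tops

### The reduction in any dimension

Let $q\le p$ and $A=\binom{1_q}{0}$. For $k\in SO(q)$, put $\tilde k=\operatorname{diag}(k,1_{p-q})$ and
$$\sigma_k(l,r,S)=(\tilde kl\tilde k^{-1},\ krk^{-1},\ \tilde kSk^{-1}).$$
Since $\tilde kAk^{-1}=A$, this action commutes with $\mathcal K,\mathcal R,\mathcal L$ and preserves $\chi$.

By (9), its momentum map is $r+A^TlA$, up to sign. All three maps preserve this quantity; for $\mathcal K$, use $b(S)+A^Ta(S)A=0$.

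Fix a central element $r_0\in so(q)$, so that $r_0=0$ unless $q=2$. Let $\mathcal C$ be the level $r+A^TlA=r_0$. Use $(l,S)$ as coordinates on $\mathcal C$, and give it the Lie–Poisson bracket of $so(p)\ltimes(\mathbb R^p)^q$. This is (8) without the variable $r$.

**Lemma.** *Restriction to $\mathcal C$ preserves Poisson brackets of $\sigma$-invariant functions.*

**Proof.** Let $f$ be invariant, with gradient $(\xi,\eta,Y)$. Its flow preserves the momentum map, so it is tangent to $\mathcal C$. The restriction $f|_{\mathcal C}$ has gradient $(\xi-\tilde\eta,Y)$, where $\tilde\eta=A\eta A^T$.

By (9), the Hamiltonian fields of $f|_{\mathcal C}$ and of $f$ differ on $\mathcal C$ by $\delta l=[\tilde\eta,l]$, $\delta S=\tilde\eta S-S\eta$. This vector is tangent to a $\sigma$-orbit, so it annihilates every invariant function. ∎

On $\mathcal C$, follow $\mathcal R$ by $\sigma_k$ with $k=C(r)^{-1}$. The result is
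$$\bar{\mathcal R}(l,S)=(\tilde kl\tilde k^{-1},\ \tilde kS),\qquad k=C(A^TlA-r_0).$$
Put $\bar\Phi=\mathcal L\mathcal K\bar{\mathcal R}\mathcal K$. Then $\bar\Phi(x)=\sigma_{k}\Phi(x)$, with $k$ evaluated at $\mathcal K(x)$. So $\bar\Phi$ and $\Phi|_{\mathcal C}$ agree modulo the symmetry.

By Theorem 3 and the Lemma, the coefficients of $\chi|_{\mathcal C}$ are commuting integrals of $\bar\Phi$. The Lax equation holds with $N$ replaced by $N\operatorname{diag}(\tilde k,k)^{-1}$.

For $r_0=0$, the map $\bar\Phi$ discretizes the multidimensional Kowalevski top of [RS], whose Hamiltonian is $\frac12|l|^2+\frac12|A^TlA|^2+\langle A,S\rangle$.

### Three dimensions

Take $(p,q)=(3,2)$. Write $lv=M\times v$, and let $\alpha,\beta$ be the columns of $S$. Put
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad r_0=-\kappa J,\qquad w=M_3+\kappa,$$
so that $r=-wJ$. The factors of $\bar\Phi$ become:

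- $\mathcal K$ sends $M$ to $M+\varepsilon(\alpha\times e_1+\beta\times e_2)$.
- $\bar{\mathcal R}$ multiplies $M_+,\alpha_+,\beta_+$ by $(1-i\varepsilon w)/(1+i\varepsilon w)$.
- $\mathcal L$ applies the rotation $\gamma\mapsto\gamma'$ of §1 to both $\alpha$ and $\beta$.

For $\kappa=0$, on the invariant set $\beta=0$, this is the map (2) with $\gamma=\alpha$. **This proves Theorem 1(d).**

In general, put
$$\nu=\alpha\times\beta,\qquad t=wM+e_1\times\beta^\varepsilon+\alpha^\varepsilon\times e_2,$$
and define
$$\begin{aligned}
I_1&=\tfrac12|M_+|^2+M_3^2+\kappa M_3+\alpha_1^\varepsilon+\beta_2^\varepsilon,\\
I_2&=|t|^2+2\nu_3^\varepsilon+2M_1(M\cdot\alpha)+2M_2(M\cdot\beta)-\varepsilon^2|M_1\beta-M_2\alpha|^2,\\
I_3&=(M\cdot\alpha)^2+(M\cdot\beta)^2+2w\,M\cdot\nu+2(\beta\times\nu)_1^\varepsilon+2(\nu\times\alpha)_2^\varepsilon.
\end{aligned}$$
At $\varepsilon=0$, $I_1$ is the Hamiltonian of the Kowalevski gyrostat in two constant fields.

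**Theorem 4.** *For all real $\varepsilon\ne0$ and $\kappa$, the map $\bar\Phi$ is a birational real-analytic Poisson diffeomorphism of $\mathbb R^9$ that preserves each symplectic leaf. It agrees with the time-$2\varepsilon$ flow of the two-field gyrostat up to $O(\varepsilon^2)$. The functions $I_1,I_2,I_3$ are commuting integrals of $\bar\Phi$. They are independent on a dense open subset of every six-dimensional leaf, that is, every leaf with $\alpha\times\beta\ne0$.*

**Proof.** The factors $\mathcal K,\bar{\mathcal R},\mathcal L$ are the time-one flows of $\varepsilon(\alpha_1+\beta_2)$, $2\psi(M_3+\kappa)$ and $2\psi(|M|)$. The first two sentences follow as in §2.

*The integrals.* It suffices to show that $2I_1,I_2,I_3$ are coefficients of $-\chi$. Put
$$z=\lambda^{-2},\qquad \Gamma=S^TS,\qquad B=1-\varepsilon^2z\Gamma,\qquad \tilde w=w-\varepsilon^2z\,M\cdot\nu.$$
Since $S^TlS=(M\cdot\nu)J$, the lower right block of (14) is $-(\tilde wJ+\mu B)$. With $\Delta=\det(\mu-l)=\mu(\mu^2+|M|^2)$, Schur's formula gives
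$$-\chi=\Delta\,\det\big(\tilde wJ+\mu B+X^T(\mu-l)^{-1}X\big).$$

Let $n$ be the cross product of the two columns of $X$. Then
$$(\mu-l)^{-1}=\frac{\mu^2+\mu l+MM^T}{\Delta},\qquad X^TlX=(M\cdot n)J,$$
and $\det\big(X^T(\mu-l)^{-1}X\big)=\mu|n|^2/\Delta$.

For $2\times2$ matrices, $\det(Y_1+Y_2)=\det Y_1+\operatorname{tr}(Y_1^\#Y_2)+\det Y_2$, where $\#$ denotes the adjugate. Hence the coefficient of $\mu$ in $-\chi$ is
$$d(z)=|\tilde wM+n|^2+(X^TM)^TB^\#(X^TM).$$

We use the identity
$$x^\varepsilon\times y^\varepsilon=(x\times y)^\varepsilon+\varepsilon^2\big(M\cdot(x\times y)\big)M. \tag{17}$$
The columns of $X$ are $\lambda e_1+\alpha^\varepsilon/\lambda$ and $\lambda e_2+\beta^\varepsilon/\lambda$. Put $v=(M_1,M_2)^T$ and $c=(M\cdot\alpha,M\cdot\beta)^T$. Then
$$\tilde wM+n=z^{-1}e_3+t+z\nu^\varepsilon,\qquad X^TM=\lambda v+c/\lambda,\qquad B^\#=1-\varepsilon^2z\Gamma^\#.$$
The coefficients of $z^{-1}$, $z^0$ and $z^1$ in $d(z)$ are therefore
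$$2t_3+|v|^2,\qquad |t|^2+2\nu_3^\varepsilon+2v\cdot c-\varepsilon^2v^T\Gamma^\#v,\qquad 2t\cdot\nu^\varepsilon+|c|^2-2\varepsilon^2v^T\Gamma^\#c.$$
The first two are $2I_1$ and $I_2$. For the third, note that $\Gamma^\#c=(M\cdot(\beta\times\nu),\,M\cdot(\nu\times\alpha))^T$. Then (17) gives
$$t\cdot\nu^\varepsilon=w\,M\cdot\nu+(\beta\times\nu)_1^\varepsilon+(\nu\times\alpha)_2^\varepsilon+\varepsilon^2v^T\Gamma^\#c.$$
So the third coefficient is $I_3$.

*Independence.* A leaf with $\nu\neq0$ is a level set of $\Gamma$. It is diffeomorphic to $\mathbb R^3\times SO(3)$, hence connected. Choose $(\alpha,\beta)$ on it with $\nu$ parallel to $e_1$. As polynomials in $M$, the three integrals have top-degree parts
$$\tfrac12(|M|^2+M_3^2),\qquad M_3^2|M|^2,\qquad Q(M)=(M\cdot\alpha)^2+(M\cdot\beta)^2+2M_3\,M\cdot\nu.$$
Their Jacobian is $2M_3|M_+|^2\det(M,e_3,\nabla Q)$. It vanishes identically only if $Q$ is invariant under rotations about $e_3$.

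But $\alpha$ and $\beta$ span $e_1^\perp$, so $Q(e_1)=0$ while $Q(e_2)=\alpha_2^2+\beta_2^2>0$. Thus the integrals are independent somewhere on the leaf, and by analyticity on a dense open subset of it. ∎
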